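\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{F_2}
\newcommand{\inv}{\Lambda}

\begin{document}

\title[Affine maps and colorings without stairs]{Metabelian groups of prime power exponent, affine maps and colorings without stairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of J.A. Barmak's lower bound for the order of $M(2,2^k)$, the largest two-generator metabelian group of exponent $2^k$. The proof exhibits a group of affine maps, gives a larger bound and works for every prime. We also derive his theorems on coloring invariants from a single summation by parts. As a by-product, $\log|M(2,n)|$ is asymptotic to $\frac12 n^2\log n$ for $n=2^k$.
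\end{abstract}

\maketitle

\section{Content}

This paper concerns the group $M(2,n)=\F/\F^n\F''$, where $\F$ is the free group on $x,y$ and $\F^n$ is the subgroup generated by all $n$th powers. In \cite{Bar}, Barmak obtained homomorphisms $M(2,n)'\to\Z_n$ by coloring the squares of the integer grid, and with them he proved that
\begin{equation}\label{barmak}
|M(2,n)|\ge n^2\,2^{\frac{5n^2}{16}-1}\qquad\text{for } n=2^k,\ k\ge 3 .
\end{equation}
Our main purpose is to give a simpler proof of \eqref{barmak}. We write down two affine maps of a truncated polynomial ring, check that they generate a metabelian group of exponent $n$, and count monomials. The outcome is the stronger inequality $|M(2,n)|\ge n^2p^{\binom{n-1}{2}}$, valid for every prime power $n=p^k$ (Theorem \ref{lower}). Section \ref{seclower} contains the whole proof.

That argument uses no colorings. However, the invariants have other applications in \cite{Bar}, so we also simplify the proofs that they are well defined. The idea is to move the colors from the squares to the edges of the grid, where each $n$th power can be handled separately. This gives the horizontal and the diagonal invariants at once (Theorem \ref{two}) and their version for other primes (Theorem \ref{otherp}). Thus all four theorems of \cite{Bar}, numbered 6, 16, 18 and 26 in the arXiv version, are recovered at full strength. We assume no result of that paper.

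The last section is a complement, which the others do not need. There we show that $\log |M(2,n)|\sim\frac12n^2\log n$ when $n$ runs through the powers of $2$ (Theorem \ref{growth}).

We write $\Z_n=\Z/n\Z$ and $[u,v]=uvu^{-1}v^{-1}$. By a group of exponent $n$ we mean one in which every $n$th power is trivial.

\section{Background on the order of metabelian Burnside groups}

The group $M(2,n)$ is a finite quotient of the Burnside group $B(2,n)$, and it maps onto every two-generator metabelian group of exponent $n$. Its abelianization is $\Z_n\times\Z_n$, so $|M(2,n)|=n^2|M(2,n)'|$. For prime $n$ the order is known \cite{Mei,New}. For $n=2^k$, Newman \cite{New} used Schreier's index formula to show that $n^22^{\frac{n^2}{4}-1}\le|M(2,n)|\le n^{n^2+3}$. Barmak replaced the lower bound by \eqref{barmak} and the upper bound by $n^{(n-1)^2}$, and he pointed out that the asymptotic behavior of the order was unknown.

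The only earlier proof of \eqref{barmak} that we know is the original one. It first shows that certain colorings give invariants of $M(2,n)'$. For this, a product of $n$th powers is reduced to a product of three, the region enclosed by its curve is described in terms of rectangles and stairs, and the stairs are dissected by an induction with four parity cases. The invariants are then combined into a system of congruences, whose solutions are counted along the orbits of an action of $\Z_8\times\Z_2$. This produces a factor $2^{n^2/16}$, which multiplies Newman's lower bound. None of these steps occurs in our proof.

Our tools are classical. Representing metabelian groups by affine maps, or by triangular $2\times2$ matrices, is an idea of Magnus \cite{Mag}. Bachmuth and Mochizuki \cite{BM} and Bachmuth, Heilbronn and Mochizuki \cite{BHM} related the exponent law to the ideal generated by the sums $1+a+\ldots+a^{n-1}$. They compared this ideal with the powers of the augmentation ideal in order to study nilpotency classes and Engel identities. The use of the identity $a^{n}-1=(a-1)^{n}$ in characteristic $p$ to control $n$th powers underlies the Zassenhaus filtration \cite{Zas}. Section \ref{seclower} is a direct application of these ideas, and for $n$ prime its conclusion is classical. Our observation is that the count made for a prime remains valid for a prime power, where it already exceeds \eqref{barmak}.

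The connection between winding numbers and colorings of the grid goes back to Conway and Lagarias \cite{CL}, and was developed by Barmak in \cite{wind,Bar}. The notions of good and $p$-good coloring are his. The edge counts of Section \ref{secedges} are the coefficients of an abelianized Fox derivative \cite{Fox}, and Sarkar \cite{Sar} used them to study products of two squares. The summation by parts is Green's formula for the grid.

\section{A lower bound for $|M(2,p^k)|$}\label{seclower}

\begin{teo}\label{lower}
Let $p$ be a prime, $k\ge1$ and $n=p^k$. Then
$$|M(2,n)|\ge n^2p^{\binom{n-1}{2}}.$$
In particular, $|M(2,n)|>n^22^{\frac{5n^2}{16}-1}$ if $n=2^k$ and $k\ge3$.
\end{teo}

\begin{proof}
Let $A=\Z_p[s,t]/(s,t)^{n-1}$. The monomials of degree at most $n-2$ form a basis of $A$ over $\Z_p$, and the ideal $J$ generated by $s$ and $t$ satisfies $J^{n-1}=0$. The maps
$$A\to A,\qquad v\mapsto av+b\qquad(a\in1+J,\ b\in A)$$
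form a group $G$ under composition. Every commutator is a translation $\tau_b:v\mapsto v+b$, so $G$ is metabelian.

The $n$th power of $v\mapsto av+b$ is $v\mapsto a^nv+(1+a+\ldots+a^{n-1})b$. In $\Z_p[T]$ we have $T^n-1=(T-1)^n$, and therefore $1+T+\ldots+T^{n-1}=(T-1)^{n-1}$. Since $(a-1)^{n-1}=0$, this $n$th power is the identity. Hence $G$ has exponent $n$, and $M(2,n)$ maps onto the subgroup $H$ generated by
$$\xi(v)=(1+s)v\qquad\text{and}\qquad\eta(v)=(1+t)v+1.$$

We have $\xi\eta(v)=\eta\xi(v)+s$, and conjugation by $v\mapsto av+b'$ takes $\tau_b$ to $\tau_{ab}$. Thus
$$[\xi,\eta]=\tau_s,\qquad[\xi,\tau_b]=\tau_{sb},\qquad[\eta,\tau_b]=\tau_{tb}.$$
So $H'$ contains the translation by each monomial $s^{i+1}t^j$ with $i,j\ge0$ and $i+j\le n-3$. These $\binom{n-1}{2}$ monomials are linearly independent, and we conclude that
$$|M(2,n)|=n^2|M(2,n)'|\ge n^2|H'|\ge n^2p^{\binom{n-1}{2}}.$$
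Finally, $\binom{n-1}{2}-\left(\frac{5n^2}{16}-1\right)=\frac{3n(n-8)}{16}+2$ is positive for $n\ge8$.
\end{proof}

\begin{obs}
After \cite[Proposition 19]{Bar}, Barmak notes that \eqref{barmak} could be improved by showing that the $m$th lower central factor of $M(2,2^k)$ has order at least $2^{m-1}$ for $2\le m\le n+2$. The group $H$ does this in the shorter range $2\le m\le n-1$, which turns out to be enough. Indeed, by the formulas above, the $m$th term of its lower central series consists of the translations by $sJ^{m-2}$ for every $m\ge2$.
\end{obs}

\section{From squares to edges}\label{secedges}

A word $z$ in $x^{\pm1},y^{\pm1}$ traces a path $\gamma_z$ in the integer grid. It starts at the origin, $x$ is a unit step to the right, $y$ is a unit step upwards, and their inverses are the opposite steps. The path is closed when $z\in\F'$. In this case let $a_{i,j}$ be its winding number around $(i+\frac12,j+\frac12)$, the center of the square $(i,j)$. The Laurent polynomial $P_z=\sum a_{i,j}X^iY^j$ is the \textit{winding invariant} of \cite{wind}.

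For a coloring of the squares, that is, a function $C:\Z^2\to\Z_n$, put
$$\inv_C(z)=\sum_{i,j}C(i,j)\,a_{i,j}\in\Z_n .$$
Integer values are to be read modulo $n$. Winding numbers add under concatenation, so $\inv_C:\F'\to\Z_n$ is a homomorphism, and hence it vanishes on $\F''$. We call $C$ \textit{admissible} if $\inv_C$ vanishes on $\F'\cap\F^n$. It then vanishes on $(\F'\cap\F^n)\F''=\F'\cap\F^n\F''$, and it induces an invariant $M(2,n)'\to\Z_n$.

We call a function $f:\Z^2\to\Z_n$ \textit{balanced} if $\sum_{r=0}^{n-1}f(w+rv)=0$ for all $v,w\in\Z^2$.

\begin{prop}\label{green}
If $f$ is balanced, then the colorings $f(i,j)-f(i,j+1)$ and $f(i,j)-f(i+1,j)$ are admissible.
\end{prop}

\begin{proof}
Let $C(i,j)=f(i,j)-f(i,j+1)$ and let $z=u_1^n\ldots u_l^n\in\F'$. Denote by $e_{i,j}$ the number of steps of $\gamma_z$ from $(i,j)$ to $(i+1,j)$, minus the number of steps from $(i+1,j)$ to $(i,j)$. Counting crossings with the ray that descends from the center of a square gives $a_{i,j}=\sum_{h\le j}e_{i,h}$. So $e_{i,j}=a_{i,j}-a_{i,j-1}$, and summation by parts yields
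$$\inv_C(z)=\sum_{i,j}f(i,j)\,e_{i,j}.$$
In other words, $\inv_C(z)$ is computed by walking along $\gamma_z$. Each horizontal step contributes the value of $f$ at its left endpoint, with a sign given by its direction.

The part of the walk that spells a factor $u^n$ consists of the translates of one path by $0,v,\ldots,(n-1)v$, where $v$ is the endpoint of $\gamma_u$. The $n$ translates of a horizontal step contribute $\pm\sum_{r=0}^{n-1}f(w+rv)=0$, where $w$ is its left endpoint. Therefore $\inv_C(z)=0$. For the second coloring, use vertical steps instead.
\end{proof}

Let $n=p^k$ with $p$ prime and $k\ge 1$. Following \cite{Bar}, we say that $g:\Z_n\to\Z_n$ is \textit{$p$-good} if its values add up to zero on each coset of the subgroup $\langle\frac np\rangle$ of order $p$. The next fact is also in \cite{Bar}, and we include its proof.

\begin{lema}\label{prog}
If $g$ is $p$-good, then $\sum_{r=0}^{n-1}g(a+rb)=0$ for all $a,b\in\Z_n$. Consequently, $g\varphi$ is balanced for every map $\varphi:\Z^2\to\Z_n$ of the form $\varphi(i,j)=\alpha i+\beta j+\delta$.
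\end{lema}

\begin{proof}
If $b=0$, the sum is $ng(a)=0$. Otherwise $\langle b\rangle$ contains $\langle\frac np\rangle$, so $a+\langle b\rangle$ is a union of cosets of $\langle\frac np\rangle$. The progression visits all the elements of $a+\langle b\rangle$ equally often, so the sum is again zero.
\end{proof}

For $n=2^k$, a \textit{good coloring} is a function $c:\Z_n\to\{1,-1\}$ with $c(a+\frac n2)=-c(a)$ for all $a$. Here $1$ and $-1$ stand for black and white.

\begin{teo}\label{two}
Let $n=2^k$ with $k\ge2$, and let $c$ be a good coloring. Let $\varphi(i,j)=\alpha i+\beta j+\delta\in\Z_n$, where at least one of $\alpha,\beta$ is odd. Then $\inv_{c\varphi}(z)=0$ for every $z\in\F'\cap\F^n\F''$.
\end{teo}

\begin{proof}
Suppose that $\beta$ is odd, the other case being symmetric. Put
$$g(a)=\frac12\sum_{h=0}^{n/2-1}c(a+h\beta).$$
This is an integer, because the sum has an even number of odd terms. Since $g(a+\frac n2)=-g(a)$, the function $f=g\varphi$ is balanced by Lemma \ref{prog}. Moreover $\frac n2\beta=\frac n2$ in $\Z_n$, so
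$$g(a)-g(a+\beta)=\tfrac12\left(c(a)-c(a+\tfrac n2)\right)=c(a).$$
Thus $c\varphi(i,j)=f(i,j)-f(i,j+1)$, and Proposition \ref{green} applies.
\end{proof}

The case $\varphi(i,j)=j$ is \cite[Theorem 6]{Bar}. The case in which $\alpha$ and $\beta$ are both odd is \cite[Theorem 16]{Bar}, where $\delta$ accounts for the translation allowed in that statement.

\begin{ej}
Let $n=4$ and $\varphi(i,j)=j$, and let $c$ take the values $1,1,-1,-1$ at $0,1,2,3$. Then $g$ takes the values $1,0,-1,0$. The curve of $z=x^4(x^{-1}y)^4y^{-4}$ encloses a stair with rows of $3$, $2$ and $1$ squares, so the count by squares is $3+2-1=4$. In the count by edges, the three fourth powers contribute $4g(0)=4$, $-(g(0)+g(1)+g(2)+g(3))=0$ and $0$. Each of them vanishes modulo $4$ by itself.
\end{ej}

\section{Other primes}

The same telescoping sum works for a $p$-good coloring, except that we can no longer divide by $p$. When $\alpha$ and $\beta$ are both invertible, the following is \cite[Theorem 26]{Bar}.

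\begin{teo}\label{otherp}
Let $n=p^k$ with $p$ prime and $k\ge2$, and let $c:\Z_n\to\Z_n$ be $p$-good. Let $\varphi(i,j)=\alpha i+\beta j+\delta\in\Z_n$, where at least one of $\alpha,\beta$ is invertible. Then $\inv_{c\varphi}(z)\equiv0$ modulo $\frac np$ for every $z\in\F'\cap\F^n\F''$.
\end{teo}

\begin{proof}
By symmetry, suppose that $\beta$ is invertible. The function
$$g(a)=\sum_{r=1}^{p-1}\ \sum_{h=0}^{rn/p-1}c(a+h\beta)$$
is a sum of translates of $c$, so it is $p$-good. Since $\frac np\beta$ generates $\langle\frac np\rangle$,
$$g(a)-g(a+\beta)=\sum_{r=0}^{p-1}\left(c(a)-c(a+r\tfrac np\beta)\right)=p\,c(a).$$
By Lemma \ref{prog} and Proposition \ref{green}, $p\,\inv_{c\varphi}(z)=0$ in $\Z_n$.
\end{proof}

\section{The growth of $|M(2,2^k)|$}

Proposition \ref{green} provides enough invariants to determine $\log|M(2,2^k)|$ asymptotically. We use one orthogonal family of colorings twice, first as relations and then as invariants.

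\begin{teo}\label{growth}
Let $n=2^k$ with $k\ge1$. Then
$$n^{\frac{n^2}{2}}\,2^{-\frac{5n^2}{3}}\le|M(2,n)'|\le n^{\frac{n^2}{2}}\,2^{\frac{2n^2}{3}}.$$
In particular, $\log|M(2,n)|=\frac12n^2\log n+O(n^2)$.
\end{teo}

\begin{proof}
Conjugation makes $M(2,n)'$ a module over the group ring of the abelianization, $R=\Z[X,Y]/(X^n-1,Y^n-1)$. This module is generated by $[x,y]$, so $M(2,n)'\cong R/I$, where $I$ is the annihilator of $[x,y]$. We identify $R$ with the lattice $\Z^{n^2}$ of integer functions on $\Z_n\times\Z_n$, with its usual scalar product.

Step 1: An orthogonal family. For each $q=2,4,\ldots,n$, consider the $\frac{3q}{2}$ epimorphisms $\varphi:\Z_n\times\Z_n\to\Z_q$ given by $\alpha i+j$ with $0\le\alpha<q$, and by $i+\beta j$ with $0\le\beta<q$ and $\beta$ even. No two with the same $q$ differ by a unit factor, so all the kernels are distinct. For $0\le a<\frac q2$, let $C_{\varphi,a}$ be $1$ on $\varphi^{-1}(a)$, $-1$ on $\varphi^{-1}(a+\frac q2)$ and $0$ elsewhere. Together with the constant function $1$, these are $1+\sum_q\frac{3q^2}{4}=n^2$ vectors. Let $B$ be the square matrix that has them as rows.

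The rows are orthogonal. Each $C_{\varphi,a}$ has sum zero, and two rows with the same $\varphi$ have disjoint supports. If $\varphi\ne\psi$, we may assume that $\ker\psi\not\subseteq\ker\varphi$. The nonzero subgroup $\varphi(\ker\psi)$ of $\Z_q$ then contains $\frac q2$. So some translation fixes $C_{\psi,b}$ and changes the sign of $C_{\varphi,a}$, which makes their scalar product zero.

The constant row has length $n$, and $C_{\varphi,a}$ has length $\sqrt{2n^2/q}$. Writing $q=2^h$, we see that $D=|\det B|$ satisfies
$$\log_2D=k+\frac38\sum_{h=1}^k4^h(2k+1-h)=\frac{kn^2}{2}+\frac23(n^2-1),$$
because $\sum_{h=1}^k4^h=\frac43(n^2-1)$ and $\sum_{h=1}^k4^h(k-h)=\frac49(n^2-3k-1)$.

Step 2: The rows are relations. For $w\in M(2,n)'$ and $u\in M(2,n)$ we have
$$1=(wu)^nu^{-n}=w\,(uwu^{-1})\ldots(u^{n-1}wu^{1-n}).$$
Hence the ideal $I$ contains $1+m+\ldots+m^{n-1}$ for every monomial $m$. It therefore contains every function that is invariant under a translation of order $n$. Each row of $B$ is invariant under some $(1,-\alpha)$ or $(-\beta,1)$, so it lies in $I$. Thus $|R/I|\le D$, which gives the upper bound.

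Step 3: The doubled rows are invariants. Regard the rows as periodic colorings of $\Z^2$. Given $\varphi$ and $a$, let $g:\Z_q\to\{1,-1\}$ take the value $-1$ exactly at $a+1,\ldots,a+\frac q2$, and let $f=g\varphi$. Then $2C_{\varphi,a}(i,j)$ equals $f(i,j)-f(i,j+1)$ or $f(i,j)-f(i+1,j)$, according to the form of $\varphi$. By Lemma \ref{prog} with $q$ in place of $n$, the sum of $g$ along a progression of $q$ terms is divisible by $q$. A progression of $n$ terms in $\Z_q$ repeats its first $q$ terms $\frac nq$ times, so $f$ is balanced. The constant coloring $2$ arises in the same way from $f(i,j)=-2j$, which is balanced since $n$ divides $2\binom n2$. By Proposition \ref{green}, twice each row is admissible.

An element $\sum_{0\le i,j<n}b_{i,j}X^iY^j$ of $I$ is the winding invariant of the word $\prod\left(x^iy^j[x,y]y^{-j}x^{-i}\right)^{b_{i,j}}$, which is trivial in $M(2,n)$. Its scalar product with each row is thus divisible by $\frac n2$. That is, $BI\subseteq\frac n2\Z^{n^2}$. Comparing indices in $\Z^{n^2}$, we obtain $D\,|R/I|\ge(\frac n2)^{n^2}$, which gives the lower bound.
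\end{proof}

\begin{obs}
For $k\ge3$ we have $2^{2n^2/3}\le n^{2n^2/9}$, so Theorem \ref{growth} gives
$$|M(2,n)|\le n^{2+\frac{13n^2}{18}}\le n^{(n-1)^2}.$$
With Theorem \ref{lower}, this recovers both sides of the estimate for $|M(2,2^k)|$ announced in the first section of \cite{Bar}.
\end{obs}

\end{document}
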